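\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\RP{{\mathbb R}P}
\newcommand\CP{{\mathbb C}P}
\newcommand\St{{\mathcal P}}
\newcommand\cover[1]{\widetilde{#1}}
\newcommand\complete[1]{\widehat{#1}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\title[An $A_\infty$ co-H-space not of the homotopy type of a suspension]{A finite $A_\infty$ co-H-space which does not have the stable homotopy type of a suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{co-H-space, desuspension, almost completion, twisted cohomology}
\subjclass{Primary 55P45; Secondary 55P40, 55P60}
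\begin{document}
\begin{abstract}
We construct a simply-connected finite complex which has a coherently associative comultiplication and is a suspension after completion at each prime, but whose underlying space is not homotopy equivalent, even stably, to any suspension. We also construct a finite complex which is a suspension but is not the suspension of any finite complex.
\end{abstract}
\maketitle

\section{Background and Results}

A connected H-space whose multiplication is associative up to all higher homotopies has the homotopy type of a loop space \cite{Stasheff}. The dual statement would characterize suspensions among co-H-spaces. One difficulty in dualizing is that suspension retains only homological information about the fundamental group, while a desuspension of a simply-connected space may be forced to have a non-trivial fundamental group. We show that because of this the dual statement is false.

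All spaces are based and have the homotopy types of CW-complexes. Two spaces are \emph{stably equivalent} if their suspension spectra are equivalent. A space $X$ is an \emph{$A_\infty$ co-H-space} if there is a cosimplicial based space $X^\bullet$ with $X^0\simeq *$ and $X^1\simeq X$, such that the edges $\{i-1,i\}$ of $[n]$ induce an equivalence $X^1\vee\dots\vee X^1\to X^n$ for each $n$. The suspension of $W$ is an example, by means of
$$
W^{[n]}=W\wedge(\Delta^n/\text{vertices}).
$$

Two questions about the structure of co-H-spaces have been studied for a long time. The first, due to Ganea, asks whether a co-H-space is a wedge of circles and a simply-connected space. This is true in the homotopy associative case \cite{BD}. It is false in general \cite{Iwase}, but Hubbuck and Iwase \cite{HI} proved it for finite complexes after almost $p$-completion.

The second asks how much associativity makes a co-H-space a suspension. Answers in ranges of dimensions were given in \cite{BHi}, \cite{Ganea} and \cite{Saito}, and homotopy associativity alone is not enough \cite{BHa}. The cosimplicial approach goes back to Hopkins \cite{Hopkins}. The principal result is due to Klein, Schw\"anzl and Vogt \cite{KSV}; see also Theorem 3.2 of \cite{FK}.
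\begin{enumerate}
\item[(1.1)] A $2$-connected $A_\infty$ co-H-space has the homotopy type of a suspension.
\end{enumerate}
The recognition principle for iterated suspensions in \cite{BlH} has the corresponding connectivity hypothesis. The one in \cite{FMW} has none, but it concerns strictly counital point-set coalgebras over the little cubes operad. This leaves the question whether the connectivity hypothesis in (1.1) can be dropped. Our main result answers it.

\begin{thm}\label{thm:main}
There is a simply-connected finite complex $X$ such that
\begin{enumerate}
\item[(a)] $X$ is an $A_\infty$ co-H-space;
\item[(b)] for each prime $p$, the $p$-completion of $X$ is that of the suspension of a finite complex;
\item[(c)] $X$ is not stably equivalent to $\Sigma Y$ for any space $Y$.
\end{enumerate}
\end{thm}

Part (c) is about the underlying space of $X$. No compatibility with the comultiplication is required, and no finiteness condition is imposed on $Y$. It therefore says much more than that a particular $A_\infty$ comultiplication does not come from a desuspension. No rational invariant of $X$ can prove (c), since $X$ is rationally a wedge of spheres. By (b), no invariant of a single $p$-completion can do so either.

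\begin{cor}
For no $n\geq1$ does the $n$-connected complex $\Sigma^{n-1}X$ have the homotopy type of an $n$-fold suspension. No space homotopy equivalent to $X$ is a coalgebra over the little $1$-cubes operad in the sense of \cite{FMW}.
\end{cor}

The same method separates suspensions from suspensions of finite complexes. For $2$-connected finite complexes one can hope to truncate a simply-connected desuspension, but in general no finite desuspension exists.

\begin{thm}\label{thm:second}
There is a connected space $Y$ such that $\Sigma Y$ has the homotopy type of a finite complex, but $Y$ is not stably equivalent to any complex with finite skeleta.
\end{thm}

\begin{cor}
There is a space with finitely generated total homology which is not joined to any finite complex by a chain of homology equivalences. There is a finite complex of strong category one which is not homotopy equivalent to any finite union of two finite contractible subcomplexes.
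\end{cor}

Both examples have torsion in the second homology group of the co-H-space. In Theorem \ref{thm:main} this is unavoidable, by the following easy extension of (1.1).

\begin{prop}\label{prop:free}
A simply-connected finite $A_\infty$ co-H-space $X$ with $H_2(X;\Z)$ torsion free has the homotopy type of a suspension.
\end{prop}

The obstruction is arithmetic. The stable type of $X$ at $2$ forces any desuspension to carry certain rational cohomology classes twisted by a double cover. Their product is a rational zero of a binary quadratic form. The stable type at $7$ forces this form to be anisotropic. To construct the comultiplication one needs only a $2$-adic zero, and $17$ is a square in the $2$-adic integers $\Z_2$ but not modulo $7$.

The construction uses Sullivan's arithmetic square and Zabrodsky mixing \cite{HMR}. Distinct rational types which agree after completion were exploited in \cite{BW}, and the poor behaviour of integral completion when the fundamental group has order two was observed in Chapter VII of \cite{BK}. As in \cite{HI}, \emph{almost} completion and \emph{almost} rationalization are performed fibrewise over the classifying space of the fundamental group. We write $\complete{W}$ for the almost $2$-completion of $W$ and $W_\Q$ for its almost rationalization.

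\section{Twisted classes at the prime $2$}

Let $G$ be the group of order two. Suppose that $H^1(Y;\F_2)$ has a single non-zero element $w$. For a ring $\Lambda$, we write $\Lambda^-$ for coefficients twisted by $w$, and $\Lambda^+=\Lambda$. The product of two twisted classes is untwisted.

Let $q:S^8\to\RP^8$ be the covering and $\sigma:S^{15}\to S^8$ the Hopf map, and put
$$
K_0=\RP^8\cup_{q\sigma}e^{16}.
$$
A finite complex is \emph{special} if it is obtained from $K_0$ by attaching cells of dimension at least $16$.

\begin{prop}\label{prop:two}
Let $K$ be special. Let $Y$ be a connected space with finitely generated homology whose suspension spectrum has the same $2$-completion as that of $K$.
\begin{enumerate}
\item[(a)] There is $e\in H^8(Y;\Q^-)$ with $e^2\neq0$.
\item[(b)] Let $b$ be even. Suppose that $H^{b+1}(K;\F_2)=0$ and that the square of some $z\in H^b(K;\F_2)$ is non-zero on an integral homology class. Then there is $f\in H^b(Y;\Q^-)$ with $f^2\neq0$.
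\end{enumerate}
\end{prop}

The twisted homology of $Y$ need not be finitely generated, so we first explain how to pass from $2$-adic to rational classes.

\begin{lem}\label{lem:descent}
Let $Y$ be as above and $b$ even. If some class in $H^b(Y;\Z_2^-)$ has a square of infinite order, then some class in $H^b(Y;\Q^-)$ has non-zero square.
\end{lem}
\begin{proof}
As $H_*(Y;\Z)$ is finitely generated, the given square is non-zero on some $\lambda\in H_{2b}(Y;\Z)$. The diagonal sends $\lambda$ to a class with a symmetric component $\tau\in H_b(Y;\Q^-)\otimes H_b(Y;\Q^-)$. For any field $F\supset\Q$ and any $f$ in $H^b(Y;F^-)=\Hom_\Q(H_b(Y;\Q^-),F)$, we have $\langle f^2,\lambda\rangle=(f\otimes f)(\tau)$. Taking $F=\Q_2$ shows that $\tau\neq0$. So $(f\otimes f)(\tau)\ne0$ for some rational $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We identify the untwisted cohomology groups of $Y$ and $K$ with coefficients in $\F_2$ and in $\Z_2$. The identification respects Steenrod operations.

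We prove (b) first. Since $H^{b+1}(Y;\F_2)=0$, the class $z$ lifts successively to each $H^b(Y;(\Z/2^k)^-)$, and so to $H^b(Y;\Z_2^-)$. The square of the lift reduces to $\Sq^bz$. In $K$ this class is not the reduction of a torsion element of $H^{2b}(K;\Z_2)$, because torsion elements vanish on integral homology. So Lemma \ref{lem:descent} applies.

For (a) we use the following facts from \cite{Toda}. The group $\pi_{15}(S^8)$ is the sum of $\Z\sigma$ and a finite cyclic group. A generator $\theta$ of the latter has Hopf invariant zero, and so is stably an even multiple of $\sigma$. The stable class $\eta\sigma$ is not divisible by $2$.

Form $E$ from $\RP^8\cup_{q\theta}e^{16}$ by attaching cells of dimension at least $17$ to kill $\pi_i$ for $i\geq16$. Then $\pi_{15}(E)=\Z$, and $G$ acts trivially on it since the antipodal map preserves Hopf invariants. So $E$ is the fibre of a class $\kappa\in H^{16}(E';\Z)$, where $E'$ is the $14$th Postnikov section of $\RP^8$. The universal cover of $E'$ is rationally $K(\Q,8)$. Hence, if $\iota\in H^8(E';\Z^-)$ has infinite order, some non-zero multiple of $\kappa$ is a multiple of $\iota^2$.

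The obstructions to lifting $w:Y\to BG$ to $\complete{E'}$ lie in the groups
$$
H^{i+1}(Y;\pi_i(S^8)\otimes\Z_2),\qquad 8\leq i\leq14,
$$
with coefficients twisted through $G$. These vanish because $H^j(Y;\F_2)=0$ for $9\leq j\leq15$. (For $i=8$ there is no $\lim^1$ term, as the groups $H^8(Y;(\Z/2^k)^-)$ are finite.) Let $g$ be a lift. By Lemma \ref{lem:descent}, it suffices to show that $(g^*\iota)^2$ has infinite order. Suppose that it does not. Since $H^{15}(Y;\F_2)=0$, the group $H^{16}(Y;\Z_2)$ is torsion free. So $g^*\kappa=0$ and $g$ lifts to $\complete{E}$.

Let $J$ be the $15$th Postnikov section of the Moore spectrum $\Sigma^\infty(\RP^8/\RP^6)$, with bottom cell $i$. Its homotopy groups are finite $2$-groups. We have $\pi_8(J)=\{0,i\eta\}$, $i\eta\sigma\neq0$ and $H^9(J;\F_2)=0$. The collapse $\Sigma^\infty\RP^8\to J$ kills $q\theta$, since $\theta$ is stably even. It therefore extends over $\Sigma^\infty E$, and hence over $\Sigma^\infty\complete{E}$. We obtain a map $\Sigma^\infty Y\to J$ which pulls the generator of $H^7(J;\F_2)$ back to $w^7$. This class is non-zero in $Y$, because $w^8=\Sq^4\Sq^2\Sq^1w$ is non-zero.

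There is therefore a map $c:\Sigma^\infty K\to J$ which is non-zero on $H^7(-;\F_2)$. Its restriction to $\RP^8$ cannot extend over $\RP^9$, where $\Sq^2w^7=w^9$. So $cq=i\eta$ and $cq\sigma\neq0$. This is impossible, as $q\sigma$ is null in $K_0$.
\end{proof}

\section{Cup products at odd primes}

Our two examples have the rational cohomology algebras
\begin{align*}
A_1&=\Q[P,R_1,R_2]/(P^{50},\ R_2^2+17R_1^2,\ R_1R_2-P^{49}),&&|P|=16,\ |R_i|=392,\\
A_2&=\Q[P_1,P_2]/(P_1^{100},\ P_2^2-17P_1^2),&&|P_i|=16.
\end{align*}
Both are finite-dimensional complete intersections. Let $N_i$ be the formal rational space with cohomology $A_i$. Cup products are not stable invariants. We shall nevertheless find finite complexes of these rational types in which Steenrod operations determine the products that we need.

\begin{lem}\label{lem:pullback}
Let $V$ be a $3$-connected $p$-local space, $N$ a $3$-connected rational space with finite-dimensional cohomology, and $M$ the homotopy pullback of $V\to V_\Q\leftarrow N$.
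\begin{enumerate}
\item[(a)] $M\to N$ is a rational equivalence and $M\to V$ is an $\F_p$-homology equivalence. Classes in $\tilde H_*(V;\Z_{(p)})$ and $\tilde H_*(N;\Q)$ which agree in $H_*(V;\Q)$ come from a single class in $H_*(M;\Z_{(p)})$.
\item[(b)] Any map from a finite connected complex to $M$ factors through a rational equivalence $Z\to M$ with $Z$ finite and simply connected.
\end{enumerate}
\end{lem}
\begin{proof}
The fibres of the two maps in (a) are simply connected, with torsion and with rational homotopy groups respectively. This gives the first assertion. It follows that the map from the homotopy pushout of $V\leftarrow M\to N$ to $V_\Q$ is a $\Z_{(p)}$-homology equivalence, and the Mayer--Vietoris sequence gives the second.

For (b), first attach $2$-cells to obtain a simply-connected $Z$. By the rational Hurewicz theorem, the lowest non-zero group $H_k(M,Z;\Q)$ has a basis of spherical classes. Attaching cells along this basis kills that group and leaves the others unchanged. The process stops after finitely many steps.
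\end{proof}

Now let $p=7$. Let $m$ be $392$ or $784$, and put $2n=m-96$. Thus $n$ is $148$ or $344$, and $n\equiv1\pmod{49}$. For $I=(i,j)$, put $|I|=i+8j$ and let $\St^I$ be the Milnor basis element \cite{Milnor}, which has degree $12|I|$. The Cartan formula reads $\St^I(yy')=\sum_{I'+I''=I}\St^{I'}y\,\St^{I''}y'$.

Let $R_1,R_2,x$ be the fundamental classes of $K(\Z_{(7)},m)^2\times K(\F_7,2n)$. Let $U$ be the fibre of the map from this space to a product of mod $7$ Eilenberg--Mac\,Lane spaces which imposes the mod $7$ relations
\begin{equation}\label{eq:U}
\St^{(8,0)}x=R_1,\qquad \St^{(0,1)}x=R_2,\qquad \St^Ix=0\quad(8<|I|\leq16).
\end{equation}
Then $U$ is a loop space, the $R_i$ are primitive, and $H^*(U;\Q)=\Q[R_1,R_2]$. Let $L$ be the infinite lens space $B\Z/7$, with one cell in each dimension, and let $t$ generate $H^2(L;\F_7)$.

\begin{lem}\label{lem:U}
\begin{enumerate}
\item[(a)] There is a map $L\to U$ which pulls $x$ back to $t^n$.
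\item[(b)] $H^{4n}(U;\F_7)$ is one-dimensional, spanned by $x^2$.
\item[(c)] Every symmetric matrix $(b_{ij})$ over $\Z_{(7)}$ equals $(\langle R_iR_j,\lambda\rangle)$ for some class $\lambda\in H_{2m}(U;\Z_{(7)})$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The class $\St^{(i,j)}t^n$ is a power of $t$ multiplied by $n!/i!\,j!\,(n-i-j)!$. As $n\equiv1\pmod{49}$, it vanishes when $2\leq i+j\leq16$. Since all powers of $t$ are integral, (\ref{eq:U}) can be solved in $L$.

(b) By the Serre spectral sequence, $H^*(U;\F_7)$ is bounded in size by the cohomology of a product of Eilenberg--Mac\,Lane spaces. Their fundamental classes are $x$ and classes of larger degrees, congruent to $2n$ or $2n-1$ modulo $12$. In degree $4n$ this cohomology is spanned by $x^2$ and by Steenrod operations of degree at most $2n\leq688$ applied to fundamental classes. The first four exterior Milnor primitives have total degree $1+13+97+685=796$, so these operations have degrees congruent to $0$, $1$, $2$ or $3$ modulo $12$. But $2n$ is congruent to $8$ or $4$. So only $x^2$ remains, and it is non-zero by (a).

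(c) In $K(\F_7,2n)$ the classes $\beta\St^{(8,0)}x$ and $\beta\St^{(0,1)}x$ are linearly independent. Applying the integral Bockstein to dual homology classes, we obtain integral classes $a_1,a_2$ of degree $m$ which are dual to $\St^{(8,0)}x$ and $\St^{(0,1)}x$. The sum of $a_i$ and the spherical generator of the $i$th factor $K(\Z_{(7)},m)$ is annihilated by both $k$-invariants of degree $m$. By the Serre exact sequence it lifts to $\alpha_i\in H_m(U;\Z_{(7)})$, and $\langle R_j,\alpha_i\rangle=\delta_{ij}$. Using the Pontryagin product, take $\lambda=\frac12\sum b_{ij}\alpha_i\alpha_j$.
\end{proof}

We say that $Y$ and $Z$ \emph{agree at $p$} if their suspension spectra are $p$-locally equivalent. We then identify their $p$-local homology and cohomology groups, and write $*$ for the cup product of $Y$.

\begin{prop}\label{prop:seven}
In Lemma \ref{lem:pullback} let $p=7$ and $V=U\times V'$, and let finitely many classes $\lambda\in H_{2m}(M;\Z_{(7)})$ be given. There are a simply-connected finite complex $Z$, a rational equivalence $Z\to M$, and lifts of the given classes to $Z$, with the following property. If $Y$ agrees with $Z$ at $7$, then there is a non-zero $\varepsilon\in\F_7$ such that
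$$
\langle R_i*R_j,\lambda\rangle\equiv\varepsilon\,\langle R_iR_j,\lambda\rangle\pmod 7
$$
for each given $\lambda$ whose image in $H_{2m}(V;\Z_{(7)})$ comes from $U$.
\end{prop}
\begin{proof}
Since $L$ is rationally acyclic, the map $L\to U\subset V$ lifts to $M$. Let $\mu$ be the class in $H_{4n}(L;\F_7)$ dual to $t^{2n}$; we use the same letter for its images. Let $\St^I_*$ be the transpose of $\St^I$. If $\lambda$ comes from $U$ and $|I|=16$, Lemmas \ref{lem:pullback}(a) and \ref{lem:U}(b) show that
\begin{equation}\label{eq:mu}
\St^I_*\lambda=c_{I,\lambda}\,\mu\quad\text{in }H_{4n}(M;\F_7),\qquad c_{I,\lambda}=\langle\St^I(x^2),\lambda\rangle.
\end{equation}
Some finite subcomplex of $M$ contains the image of the skeleton $L^{4n+2}$ and carries the given classes and the relations (\ref{eq:mu}). Apply Lemma \ref{lem:pullback}(b) to this subcomplex to obtain $Z'\to M$.

Choose $h\geq1$ with $4n\cdot7^h>\dim Z'+1$. Form $Z$ by gluing the skeleton of $L$ of dimension $2n\cdot7^{h+1}$ to $Z'$ along $L^{4n+2}$. The even skeleta of $L$ are rationally acyclic, so $Z\to M$ is a rational equivalence. In degree $4n\cdot7^h$ the mod $7$ cohomology of $Z$ injects into that of this skeleton. Hence
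\begin{equation}\label{eq:height}
x^{7^{h+1}}\neq0,\qquad\text{and}\qquad y^{7^h}=0\ \text{ if } y\in H^{4n}(Z;\F_7)\text{ and }\langle y,\mu\rangle=0.
\end{equation}
In each even degree the $7$th power is a Steenrod operation, so (\ref{eq:height}) also holds for the product $*$. Applying it to $y=x*x$ shows that $\varepsilon=\langle x*x,\mu\rangle$ is non-zero.

By (\ref{eq:U}) and the Cartan formula in $Y$,
$$
\St^{(16,0)}(x*x)=R_1*R_1,\quad \St^{(8,1)}(x*x)=2R_1*R_2,\quad \St^{(0,2)}(x*x)=R_2*R_2.
$$
The same formulae hold for the product of $Z$. Finally, (\ref{eq:mu}) gives $\langle\St^I(x*x),\lambda\rangle=\varepsilon c_{I,\lambda}$.
\end{proof}

\begin{cor}\label{cor:odd}
In each of the following cases there is a simply-connected finite complex with rationalization $N_i$ such that, for every $Y$ which agrees with it at $p$, the ring $H^*(Y;\Q)$ has the stated property.
\begin{enumerate}
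\item[(a)] $i=1$, $p=7$. If $u\in H^{16}$ is non-zero, then $u^{49}\neq0$, and no non-zero multiple of $u^{49}$ is the square of a class in $H^{392}$.
\item[(b)] $i=2$, $p=7$. The product of two non-zero classes in $H^{784}$ is non-zero.
\item[(c)] $i=2$, $p=3$. If $u\in H^{16}$ is non-zero, then $u^{49}\neq0$.
\end{enumerate}
\end{cor}
\begin{proof}
Consider the monomials of a given degree in the fundamental classes of a product of copies of $K(\Z,16)$. Any integer values on these monomials are taken by some integral homology class, as one sees by mapping in a product of copies of $\CP^\infty$. We use this fact with Lemmas \ref{lem:pullback}(a) and \ref{lem:U}(c) to produce classes in $M$.

(a) Take $m=392$ and $V'=K(\Z_{(7)},16)$, and map $N_1$ to $V_\Q$ by $R_1,R_2,P$. The group $H^{784}(V;\Q)$ has the basis $R_1^2,R_1R_2,R_2^2,P^{49}$. The values $(1,0,-17,0)$ and $(0,1,0,1)$ on this basis respect the relations of $A_1$. They are therefore taken by classes $\lambda$ and $\lambda'$ of $M$, and we may choose $\lambda$ to come from $U$. Apply Proposition \ref{prop:seven}.

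The $49$th power $P^{*49}$ in $Y$ is congruent to $P^{49}$ modulo $7$. So its value on $\lambda'$ is a unit and its value on $\lambda$ is divisible by $7$. In particular it is non-zero rationally. Suppose that $r*r=cP^{*49}$ with $c\neq0$. After rescaling, $r=\alpha R_1+\beta R_2$ with $\alpha,\beta\in\Z_{(7)}$ not both divisible by $7$. Evaluating on $\lambda'$ gives $c\in\Z_{(7)}$. Evaluating on $\lambda$ then gives $\varepsilon(\alpha^2-17\beta^2)\equiv0\pmod7$. But $17$ is not a square modulo $7$.

(b) Take $m=784$ and $V=U$, and map $N_2$ to $V_\Q$ by $R_1=P_1^{49}$ and $R_2=P_1^{48}P_2$. Use classes with the values $(1,0,17)$ and $(0,1,0)$ on $R_1^2,R_1R_2,R_2^2$. By Proposition \ref{prop:seven}, the values of $(\alpha R_1+\beta R_2)*(\alpha'R_1+\beta'R_2)$ on these classes are, modulo $7$, the coordinates of
$$
\varepsilon(\alpha+\beta\sqrt{17})(\alpha'+\beta'\sqrt{17})
$$
in the field $\F_7(\sqrt{17})$. The assertion follows on rescaling the two factors.

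(c) Take $V=K(\Z_{(3)},16)^2$ and map $N_2$ to $V_\Q$ by $P_1,P_2$. The classes $P_1^{81}$ and $P_2^{81}=17^{40}P_1^{80}P_2$ are a basis of $\Z_{(3)}[P_1,P_2]/(P_2^2-17P_1^2)$ in their degree. So $M$ has homology classes dual to them. Choose $Z$ as in Lemma \ref{lem:pullback}(b) so as to carry these classes. If $u=\alpha P_1+\beta P_2$ is non-zero modulo $3$, then $u^{*81}\equiv\alpha P_1^{81}+\beta P_2^{81}$ is non-zero on one of them. So $u^{*81}$, and hence $u^{*49}$, is non-zero rationally.
\end{proof}

\section{Complexes with fundamental group of order two}

Let $C$ be a graded algebra given by generators of even degree and a regular sequence of relations with integer coefficients. Suppose that $G$ acts by a sign on each generator and on each relation. For $\Lambda=\Z$, $\Q$, $\Z_2$ or $\Q_2$, let $T(C;\Lambda)$ be the two-stage Postnikov system over $BG$ which has a fundamental class with coefficients $\Lambda^{\pm}$ for each generator, and has the relations as its $k$-invariants. For $A_1$ and $A_2$ there is no action and we omit $BG$, so that $N_i=T(A_i;\Q)$. The following properties are standard.
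\begin{enumerate}
\item[(4.1)] Let $W$ be a space over $BG$. Classes in $H^*(W;\Lambda^\pm)$ which satisfy the relations are induced by a map $W\to T(C;\Lambda)$. The map is unique up to homotopy if these groups vanish in odd degrees.
\item[(4.2)] The universal cover of $T(C;\Z)$ has rational cohomology $C$. Almost $2$-completion changes $\Lambda$ from $\Z$ to $\Z_2$, and almost rationalization changes $\Lambda$ to $\Lambda\otimes\Q$.
\end{enumerate}
The relations are homogeneous. So in a complex with finite skeleta, a solution over $\Q$ or $\Q_2$ gives a solution over $\Z$ or $\Z_2$ after each generator of degree $j$ is multiplied by $k^j$, for a suitable integer $k\neq0$. We call this \emph{rescaling}.

By Zabrodsky mixing \cite{HMR}, there is for $i=1,2$ a simply-connected space $Z_i$ of finite type with rationalization $N_i$ and the following localizations. At $2$ it is $T(A_i;\Z)$. At the odd primes, $Z_1$ is the complex of Corollary \ref{cor:odd}(a). The space $Z_2$ is the complex of Corollary \ref{cor:odd}(c) at $3$, and that of Corollary \ref{cor:odd}(b) at the other odd primes. Thus
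\begin{enumerate}
\item[(4.3)] $\complete{Z_i}=T(A_i;\Z_2)$ is $15$-connected, and $H_*(Z_i;\Z[\frac12])$ vanishes in large degrees.
\end{enumerate}

We shall replace the $2$-primary part of $Z_i$ by a special complex, built with the next lemma. A tilde denotes the universal cover.

\begin{lem}\label{lem:cells}
Let $K\to D$ be a map from a finite complex which induces an isomorphism of fundamental groups, both equal to $G$. Suppose that $\cover D$ is $2$-connected with finite Betti numbers, and that $H_j(\cover D,\cover K;\Q)=0$ for $j\leq a$. Let $d\geq\max(a,\dim K)$. Suppose that $H_d(\cover D;\Q)=H_{d+1}(\cover D;\Q)=0$ and that the deck transformation has Lefschetz number zero on $H_{<d}(\cover D;\Q)$. Then the map extends to a finite complex $K'$, obtained by attaching cells of dimensions $a+1,\dots,d+1$, such that $H_*(\cover{K'};\Q)$ maps isomorphically onto $H_{<d}(\cover D;\Q)$.
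\end{lem}
\begin{proof}
The lowest non-zero group $H_j(\cover D,\cover K;\Q)$ is spanned by spherical classes. We can kill it by attaching to $K$ one $j$-cell for each member of a finite set of generators over $\Q G$. Do this for $j=a+1,\dots,d$. The cover of the resulting complex has the required homology below degree $d$, and its homology in degree $d$ is isomorphic to the relative homology in degree $d+1$. As $G$ acts freely on the cells, the Hopf trace formula shows that the deck transformation has trace zero on this group. The group is therefore free over $\Q G$. Attach $(d+1)$-cells along a spherical basis.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

Let
$$
C_1=\Q[e,f,s]/(e^{100},\ f^2-e^{96},\ s^2+e^2f^2),\qquad |e|=8,\ |f|=384,\ |s|=392,
$$
where $G$ changes the signs of $e$ and $f$ and fixes $s$.

\begin{lem}\label{lem:K}
There is a special complex $K$ with $H^*(\cover K;\Q)\cong C_1$ equivariantly, which satisfies the hypotheses of Proposition \ref{prop:two}(b) for $b=384$.
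\end{lem}
\begin{proof}
The generator $e$ of $H^8(K_0;\Q^-)$ has non-zero square, since $\sigma$ has Hopf invariant one. Apply Lemma \ref{lem:cells} to $K_0\to T(\Q[e];\Q)$, with $a=16$ and $d=382$. This gives a special complex $K_1$ of dimension at most $383$ with $H^*(\cover{K_1};\Q)=\Q[e]/(e^{48})$.

Let $t$ now generate $H^2(\CP^\infty;\Z)$. The map $(\cover{K_1})_\Q\to K(\Q,8)$ is $383$-connected, so $t^4:\CP^{191}\to K(\Q,8)$ lifts to $(\cover{K_1})_\Q$. There are finitely many successive obstructions to lifting further to $\cover{K_1}$, and they have torsion coefficients. Each is killed by precomposing with a self-map of $\CP^{191}$ of suitable non-zero degree. We obtain a map $\CP^{191}\to\cover{K_1}$ which pulls $e$ back to $ct^4$ with $c\neq0$. Use its projection to $K_1$ to form
$$
K_2=K_1\cup_{\CP^{191}}\CP^{384}.
$$
This complex has one $384$-cell and no $385$-cell. The mod $2$ class $z$ dual to the $384$-cell restricts to $t^{192}$, so $z^2$ is non-zero on the fundamental class of $\CP^{384}$.

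In degrees at least $384$, the rational cohomology of $\cover{K_2}$ is that of two copies of $\CP^{384}$, which are interchanged by $G$. In these terms $e^{48}=c^{48}(t^{192},t^{192})$. Put $f=c^{48}(t^{192},-t^{192})$ and $s=0$. Then $f^2=e^{96}$, and the other relations of $C_1$ hold because $\dim K_2=768$. The resulting map $K_2\to T(C_1;\Q)$ induces an isomorphism on the rational homology of the covers in degrees at most $385$.

The monomials $e^if^js^k$ with $i<100$ and $j,k\leq1$ are a basis of $C_1$, so the deck transformation has trace zero on $C_1$. Lemma \ref{lem:cells}, with $a=385$ and $d$ large, gives $K$. It adds no $385$-cell.
\end{proof}

Taking invariants, and writing $v=e^2$ and $r=ef$, we have
$$
H^*(K;\Q)=\Q[v,r,s]/(v^{50},\ r^2-v^{49},\ r^2+s^2).
$$
Choose $\delta\in\Z_2$ with $\delta^2=17$, and put $\gamma=2/\delta$. The classes
$$
P=\gamma v,\qquad R_1=\gamma^{24}(r+s)/\delta,\qquad R_2=\gamma^{24}(r-s)
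$$
satisfy $17R_1^2=2\gamma^{48}rs=-R_2^2$ and $R_1R_2=P^{49}$. They define an isomorphism $A_1\otimes\Q_2\cong H^*(K;\Q_2)$. Write $Z=Z_1$. After rescaling, (4.1) gives a map $\phi:K\to\complete Z$ which induces an isomorphism on $H^*(-;\Z_2)\otimes\Q$.

Define $X^\bullet$ to be the levelwise homotopy pullback of the cosimplicial spaces
\begin{equation}\label{eq:glue}
Z^{[\bullet]}\longrightarrow\bigl(\complete Z^{\,[\bullet]}\bigr)^\wedge_2\overset{\psi}{\longleftarrow}\bigl(K^{[\bullet]}\bigr)^\wedge_2 .
\end{equation}
Here $\psi$ is induced by $\phi$, and we use the functorial $2$-completion of \cite{BK}. Clearly $X^0\simeq*$. In level $n\geq1$ the three spaces are simply connected, the middle one is $16$-connected, and the left-hand map is a $2$-completion. The fibre of that map has uniquely $2$-divisible homotopy groups. Hence $X^n$ is simply connected and
\begin{enumerate}
\item[(5.2)] $X^n\to(K^{[n]})^\wedge_2$ is an $\F_2$-homology equivalence.
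\end{enumerate}

The source and target of $\psi$ are $2$-completions of simply-connected suspensions of finite type. The rationalized homotopy groups of each therefore form a free graded Lie algebra over $\Q_2$, whose indecomposables are dual to $\tilde H^*(-;\Z_2)\otimes\Q$. So $\psi$ is an isomorphism on rationalized homotopy groups. As the homotopy groups are finitely generated over $\Z_2$, those of the fibre of $\psi$ are finite $2$-groups. Hence
\begin{enumerate}
\item[(5.3)] $X^n$ is of finite type, and $X^n\to Z^{[n]}$ is a $\Z[\frac12]$-homology equivalence.
\end{enumerate}

By (5.2), (5.3) and naturality, the map $X^1\vee\dots\vee X^1\to X^n$ is a homology equivalence with coefficients in $\F_2$ and in $\Z[\frac12]$. It is therefore a homotopy equivalence, and $X=X^1$ is an $A_\infty$ co-H-space. The same argument applies to the co-shearing maps, so $X$ is a cogroup. By (4.3), (5.2) and (5.3), the total homology of $X$ is finitely generated, so we may take $X$ to be a finite complex. This proves (a). Part (b) also follows from (5.2) and (5.3), since $K$ is finite and at each odd prime $Z$ is a finite complex.

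Now suppose that $X$ is stably equivalent to $\Sigma Y$. Then $Y$ is connected and has finitely generated homology. By (5.2), Lemma \ref{lem:K} and Proposition \ref{prop:two}, there are classes
$$
e\in H^8(Y;\Q^-),\qquad f\in H^{384}(Y;\Q^-)
$$
with non-zero squares. By (5.3), $Y$ has the Betti numbers of $A_1$, and Corollary \ref{cor:odd}(a) applies to it. Put $u=e^2$. Then $u^{49}\neq0$, so $u^{48}$ spans the one-dimensional group $H^{768}(Y;\Q)$. Thus $f^2=cu^{48}$ with $c\neq0$. The untwisted class $ef\in H^{392}(Y;\Q)$ satisfies
$$
(ef)^2=cu^{49}.
$$
This contradicts Corollary \ref{cor:odd}(a), and proves (c). \qed

\section{The proofs of Theorem \ref{thm:second} and Proposition \ref{prop:free}}

We use two algebras,
\begin{align*}
C_2&=\Q[e,u]/(eu,\ e^{200}+u^{100}),&&|e|=8,\ |u|=16,\\
C_3&=\Q[e_1,e_2]/(e_1^{200},\ e_2^2-17e_1^2),&&|e_i|=8,
\end{align*}
where $G$ fixes $u$ and changes the signs of $e,e_1,e_2$. The first will describe the double cover of $Y$ at the prime $2$, apart from some spheres. The second will describe it rationally.

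\begin{lem}\label{lem:K2}
There is a special complex $K$ with only one $24$-cell, and a map $K^\flat\to K$ from a complex with finite skeleta, with the following properties. The map is an isomorphism on $\pi_1$ and on $H^*(-;\Q)$, and the universal cover of $K^\flat$ has rational cohomology $C_2$, equivariantly.
\end{lem}
\begin{proof}
Let $D$ be the fibrewise wedge over $BG$ of $T(C_2;\Q)$ with one rational $16$-sphere and $99$ rational $32$-spheres, where $G$ acts on each sphere by a reflection. The algebra $C_2$ has the basis $1,e,\dots,e^{200},u,\dots,u^{99}$, on which the deck transformation has trace $100$. So its Lefschetz number on $\cover D$ is zero.

Map $K_0$ to $T(C_2;\Q)\subset D$ by its class $e$ and $u=0$. Map $S^{16}$ to $D$ by the sum of the spherical class dual to $u$ and the added $16$-sphere. For the resulting map $K_0\vee S^{16}\to D$, the first non-zero relative rational homology group of the covers is $\Q^-$, in degree $17$. Attach one cell to kill it. The next relative group is the kernel of $\Q G\to\Q^-$, which is $\Q^+$, in degree $18$. Continue, with one cell in each dimension and the signs alternating. In degree $24$ the relative group is the sum of $\Q^+$ and $H_{24}(\cover D;\Q)=\Q^-$. This sum is cyclic over $\Q G$, so one $24$-cell suffices. Lemma \ref{lem:cells}, with $a=24$ and $d$ large, now gives a special complex $K$ with $K_\Q\simeq D$.

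The homotopy pullback of $K\to D\leftarrow T(C_2;\Q)$ has almost rationalization $T(C_2;\Q)$. Map $\RP^2$ to this pullback by an isomorphism on $\pi_1$. Then attach finitely many cells in each dimension, as in Lemma \ref{lem:cells}, to kill the relative rational homology of the covers. This gives $K^\flat$.
\end{proof}

We have $H^*(K;\Q)=\Q[e^2,u]/(e^2u,\ e^{200}+u^{100})$. The classes
\begin{equation}\label{eq:P}
P_1=e^2+u,\qquad P_2=\delta(e^2-u)
\end{equation}
define an isomorphism $A_2\otimes\Q_2\cong H^*(K;\Q_2)$. Write $Z=Z_2$. After rescaling $e$ and $u$, this isomorphism is induced by a map $\phi:\complete K\to\complete Z$. Let $Y_1$ be the homotopy pullback of
$$
Z\longrightarrow\complete Z\overset{\phi}{\longleftarrow}\complete K .
$$
Its fundamental group is $G$, and $(Y_1)_\Q$ is the homotopy pullback of
\begin{equation}\label{eq:Y1}
N_2\longrightarrow T(A_2;\Q_2)\longleftarrow(\complete K)_\Q .
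\end{equation}

We next map $D'=T(C_3;\Q)$ to $(Y_1)_\Q$. The invariants of $C_3$ form the algebra $A_2$, with $P_1=e_1^2$ and $P_2=e_1e_2$. This gives a map $D'\to N_2$ which is an isomorphism on untwisted rational homology. In $H^8(D';\Q_2^-)$ put
$$
a=(e_1+e_2/\delta)/2,\qquad b=(e_1-e_2/\delta)/2 .
$$
Then $ab=0$ and $a^{200}+b^{200}=e_1^{200}=0$, so $a$ and $b^2$ satisfy the relations of $C_2$.

By rescaling, there is a map $K^\flat\to T(C_2;\Z)$ which is a rational equivalence on universal covers. Both covers are of finite type, so $(\complete{K^\flat})_\Q\simeq T(C_2;\Q_2)$. Hence (4.1) gives maps
$$
D'\longrightarrow(\complete{K^\flat})_\Q\longrightarrow(\complete K)_\Q,
$$
the first of which pulls $e$ and $u$ back to $a$ and $b^2$. The classes (\ref{eq:P}) pull back to $a^2+b^2=e_1^2$ and $\delta(a^2-b^2)=e_1e_2$. By the uniqueness in (4.1), our two maps from $D'$ become homotopic in $T(A_2;\Q_2)$. They therefore define a map from $D'$ to the pullback of (\ref{eq:Y1}).

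Let $Y$ be the homotopy pullback of $Y_1\to(Y_1)_\Q\leftarrow D'$. The fibre of $Y\to Y_1$ is simply connected and rational, so this map is an $\F_p$-homology equivalence for every $p$. The fibre of $Y_1\to\complete K$ is $\F_2$-acyclic. The fibre of $Y_1\to Z$ has fundamental group $G$ and a $2$-complete universal cover, so it is $\F_p$-acyclic for odd $p$. Finally, $Y\to D'\to N_2$ are rational homology equivalences. Therefore
\begin{enumerate}
\item[(6.3)] $Y\to\complete K$ is an $\F_2$-homology equivalence, and $Y\to Z$ is a $\Z[\frac12]$-homology equivalence.
\end{enumerate}

It follows that each $H_n(Z,Y;\Z)$ is a $2$-primary torsion group with finitely many elements of order two. It is thus the sum of a finite group and copies of $\Z/2^\infty$. Such a copy would contribute $\Ext(\Z/2^\infty,\Z_2)=\Z_2$ to $H^{n+1}(Z,Y;\Z_2)$. But this group is torsion, because $H^*(Z;\Z_2)\to H^*(Y;\Z_2)$ is identified with $\phi^*$. So each $H_n(Y;\Z)$ is finitely generated. By (4.3) and (6.3) it vanishes for large $n$. As $\Sigma Y$ is simply connected, it has the homotopy type of a finite complex.

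Suppose that a complex $W$ with finite skeleta is stably equivalent to $Y$. By Proposition \ref{prop:two}(a), there is $e\in H^8(W;\Q^-)$ with $e^2\neq0$. The cellular cochain groups of $W$ with coefficients in $\Z^-$ are free of finite rank, so
$$
\dim H^{24}(W;\Q^-)\leq\dim H^{24}(W;\F_2)=\dim H^{24}(K;\F_2)\leq1 .
$$
Since $H^{16}(W;\Q)$ has dimension two, it contains a non-zero class $u$ with $eu=0$. By Corollary \ref{cor:odd}(c), both $(e^2)^{49}$ and $u^{49}$ are non-zero. Their product is zero, contrary to Corollary \ref{cor:odd}(b). This proves Theorem \ref{thm:second}. \qed

\begin{proof}[Proof of Proposition \ref{prop:free}]
We may assume that $X^\bullet$ is fibrant. Since $X^0\simeq*$, we have $\Tot_1X^\bullet\simeq\Omega X$, and maps $W\to\Tot X^\bullet$ correspond up to homotopy to cosimplicial maps $W^{[\bullet]}\to X^\bullet$.

The fibre of $\Tot_nX^\bullet\to\Tot_{n-1}X^\bullet$ is the $n$-fold loop space of the total fibre of the cube of codegeneracies \cite[X.6]{BK}. This is the cube of projections from the $n$-fold wedge of $X$ to its subwedges. As $X$ is a retract of $\Sigma\Omega X$ and $\Omega X$ is connected, the Hilton--Milnor theorem shows that the total fibre is $n$-connected. The fibres in the tower are therefore connected, and $\pi_1\Tot X^\bullet\to\pi_2X$ is onto.

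So there are a finite wedge of circles $W$ and a map $W^{[\bullet]}\to X^\bullet$ such that $\Sigma W\to X$ is an isomorphism on $H_2$. The levelwise cofibre makes $X'=X/\Sigma W$ a $2$-connected $A_\infty$ co-H-space, which is a suspension by (1.1). The map $X\to K(H_2X,2)$ factors through $\Sigma K(H_2X,1)$, a suspended torus, which retracts onto $\Sigma W$. Use the comultiplication to add the resulting map $X\to\Sigma W$ to $X\to X'$. The sum $X\to\Sigma W\vee X'$ is a homology equivalence of simply-connected spaces, and hence a homotopy equivalence.
\end{proof}

\end{document}
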